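# Flag Additivity, Strong Superadditivity, and the Nonadditivity of Regularized Magic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under standard assumptions, a regularized resource measure is flag additive exactly when it is fully additive. We strengthen this equivalence and decide it for magic. First, in any resource theory, correlations cannot lower the regularization of a subadditive, flag additive measure that obeys two continuity conditions. Flag additivity, full additivity, and strong superadditivity of the regularized measure are therefore equivalent. Second, all three properties fail for the regularized relative entropy of magic, for qubits and for qudits of every prime dimension. In particular, measuring one qudit in the computational basis can increase this measure for every outcome.

## I. INTRODUCTION

Resource theories describe entanglement, coherence, and magic in a common language [1]. Each theory specifies free states and free operations, and quantifies its resource by functions that free operations cannot increase. When many copies are processed, the relevant functions are the regularized measures $M^\infty(\rho)=\lim_n M(\rho^{\otimes n})/n$. These are additive on copies of one state. Their behavior on different or correlated states is much harder to determine.

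Liu, Yu, and Tong [2] approached this problem through flag additivity, extending earlier results on entanglement [3,4]. They showed that flag additivity turns two-copy additivity into full additivity. They also showed that a regularized measure is flag additive if and only if it is fully additive. Their theorems do not cover correlated states, and do not tell whether a given regularized measure has these properties.

For bipartite entanglement, both questions have recently been addressed. Following Pomeransky's theorem on the entanglement of formation [5], Refs. [6–8] proved that correlations cannot lower the entanglement cost, and Ref. [7] treats a class of bipartite measures. Combined with a reported counterexample for the classical capacity [9], this makes the entanglement cost nonadditive [6]. For magic, the relative entropy [10] is known to be nonadditive before regularization [11,12]. To our knowledge, the additivity of its regularization has remained open.

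In this paper, we add strong superadditivity to the equivalence of Ref. [2] for general resources. We then use this to prove that the regularized relative entropy of magic is not flag additive, fully additive, or strongly superadditive, in any prime dimension.

Section II fixes the framework and the continuity conditions. Section III proves the general equivalence. Section IV constructs the counterexample, and Sec. V proves the estimate on which it rests. Section VI concludes.

## II. FLAG ADDITIVITY AND CONTINUITY

We use the framework of Ref. [2], with finite-dimensional systems and natural logarithms. A resource measure $M$ is finite and nonnegative, vanishes on free states, and does not increase under free operations. It is unchanged by relabeling subsystems. Appending free states and discarding systems are free, and free operations stay free when tensored with the identity.

Every system has a flag basis $\{|\varphi_i\rangle\}$, meaning a basis of free states whose projective measurement is free. Products of flag bases are flag bases. The measure is *flag additive* if
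$$
M\Big(\sum_i p_i\,\rho_i\otimes|\varphi_i\rangle\langle\varphi_i|\Big)=\sum_i p_iM(\rho_i). \tag{1}
$$
It is *fully additive* if $M(\rho\otimes\sigma)=M(\rho)+M(\sigma)$, and *subadditive* if this holds with $\le$. It is *strongly superadditive* if $M(\Omega)\ge M(\Omega_1)+M(\Omega_2)$ for every state $\Omega$ with marginals $\Omega_1,\Omega_2$.

We consider two continuity conditions.

* **(C1)** (Asymptotic continuity) For states on $\mathcal H$, $|M(\chi)-M(\chi')|\le f(\|\chi-\chi'\|_1)\ln\dim\mathcal H$, where $f(\epsilon)\to0$ as $\epsilon\to0$.
* **(C2)** (Local continuity) For each system $A$ there is a function $f_A$, with $f_A(\epsilon)\to0$ as $\epsilon\to0$, such that $M(u\chi u^\dagger)\le M(\chi)+f_A(\|u-1\|)$. Here $u$ is any unitary on $A$, and $\chi$ is any state on $AB$ with $B$ arbitrary.

Condition (C2) is a qualitative analogue of Assumption 3 in Ref. [7]. We will use the following results of Ref. [2].

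* **(L1)** Flag additivity is equivalent to convexity together with strong monotonicity, i.e., monotonicity on average under free measurements.
* **(L2)** A flag additive measure with $M(\rho\otimes\rho)=2M(\rho)$ for all $\rho$ is fully additive.
* **(L3)** If $M$ is flag additive and satisfies (C1), then $M^\infty$ is flag additive if and only if it is fully additive.

We first check these conditions for the relative entropy of magic,
$$
R(\rho)=\min_\sigma S(\rho\|\sigma),
$$
where $\sigma$ ranges over mixtures of stabilizer states of qudits of prime dimension $p$. This measure is convex and subadditive. Dephasing the flag of a free $\sigma$ gives $\sum_iq_i\sigma_i\otimes|\varphi_i\rangle\langle\varphi_i|$ with free $\sigma_i$. Data processing and convexity then give Eq. (1).

The measure also obeys
$$
R\Big(\sum_ip_i\chi_i\Big)\ge\sum_ip_iR(\chi_i)-H(\{p_i\}),\qquad 0\le R(\chi^{AB})-R(\chi^B)\le2\ln d_A .
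$$
We apply the Alicki–Fannes–Winter argument [13]. If $\chi,\chi'$ have the same marginal on $B$ and $\epsilon=\frac12\|\chi-\chi'\|_1$, then $\chi+\epsilon\Delta=\chi'+\epsilon\Delta'$ for states $\Delta,\Delta'$ that also agree on $B$. Bounding $R$ on this mixture from both sides gives
$$
|R(\chi)-R(\chi')|\le2\epsilon\ln d_A+(1+\epsilon)\,h_2\big(\epsilon/(1+\epsilon)\big),
$$
where $h_2$ is the binary entropy. This proves (C1) and (C2).

Next, we show that (C2) often follows from flag additivity. Consider entanglement under LOCC with any number of parties, coherence under incoherent operations, or qubit magic under stabilizer operations. In each theory, the Hermitian operators on a system are spanned by Hermitian unitaries $P$ whose controlled versions are free. These are, respectively, products of local Hermitian unitaries, incoherent Hermitian unitaries, and Pauli operators.

Prepare the control in $\phi_\theta=\cos\theta|0\rangle+i\sin\theta|1\rangle$, apply controlled-$P$, and measure the control destructively in the basis $|\pm\rangle$. For entanglement, $|j\rangle$ stands for $|j\cdots j\rangle$ and each party measures locally. This applies $e^{\pm i\theta P}$ with equal probabilities, as in Ref. [14].

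Let $M$ be flag additive and subadditive, and satisfy (C1). Put $g(t)=M(e^{itP}\chi e^{-itP})$ and $c(\theta)=M(\phi_\theta)$. Strong monotonicity gives
$$
g(t+\theta)+g(t-\theta)\le2g(t)+2c(\theta).
$$
Hence $\eta(\theta)=\sup_t[g(t+\theta)-g(t)]$ satisfies $\eta(\theta)\le c(\theta)+\frac12\eta(2\theta)$. Since $g$ is bounded, iteration gives
$$
\eta(\theta)\le\sum_{l\ge0}2^{-l}c(2^l\theta).
$$
The right side is independent of $\chi$. It tends to zero with $\theta$, because $c$ is bounded and continuous with $c(0)=0$. By the inverse function theorem, every unitary near the identity is a product of a fixed number of gates $e^{i\theta P}$ with small angles. We have proved the following.

**Lemma 1.** *The relative entropy of magic is flag additive and subadditive, and satisfies (C1) and (C2). For entanglement, coherence, and qubit magic, every flag additive, subadditive measure satisfying (C1) also satisfies (C2).*

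## III. FULL ADDITIVITY AND STRONG SUPERADDITIVITY

Let $M$ be flag additive and satisfy (C1) and (C2). We will remove the correlations from many copies of a state while changing $M$ only sublinearly. Weak collective interactions were used for this purpose in Ref. [7]. Our channel is different, and combines one binary measurement with feedback.

Say that an operation has *cost* at most $c$ if it raises $M$ by at most $c$ on average, for every input and every spectator system. By (C2), a unitary on a fixed system has finite cost, since it is a finite product of unitaries near the identity. Dilating with flag registers shows the same for any fixed preparation, channel, or measurement. By (L1), average costs add along an adaptive protocol, and forgetting outcomes costs nothing. Random permutations also cost nothing.

Fix a state $\rho$. Let $\mathcal T$ be the real space of traceless Hermitian operators on its support. For a symmetric tensor $Q\in\mathcal T\otimes\mathcal T$, define on $N$ sites
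$$
[Q]=\frac1N\sum_{i<j}Q_{ij}\otimes\rho^{\otimes(N-2)} .
$$
Call $Q$ *reachable* if there is a constant $\kappa$ with the following property. For each small $s>0$, there are channels $\mathcal K_N$ of cost $o(N)$ such that
$$
\limsup_{N\to\infty}\big\|\mathcal K_N(\rho^{\otimes N})-\rho^{\otimes N}-s^2[Q]\big\|_1\le\kappa s^3. \tag{2}
$$
Mixing channels and rescaling $s$ shows that the reachable tensors form a convex cone. We claim that every symmetric $Q$ is reachable.

Take $X\in\mathcal T$ and a Hermitian $Y$ on the support of $\rho$ with $\operatorname{Tr}\rho Y=0$. Put $\theta=s/\sqrt N$. Perform the measurement with Kraus operators
$$
K_\epsilon=\cos\Big(\theta\sum_iY_i-\frac{\epsilon\pi}4\Big),\qquad\epsilon=\pm1 .
$$
To implement it, prepare a two-level ancilla in $|+\rangle$, apply $e^{i\theta Y\otimes Z}$ to each site and the ancilla, and measure the ancilla. By (C2), the cost is $o(N)$.

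On outcome $\epsilon$, replace each site independently, with probability $c\theta$, by the state $\rho-\epsilon X/c$. Here $c$ is a constant large enough to make this operator positive. Call the single-site channel $\mathcal R_\epsilon$. This feedback costs $O(N\theta)=o(N)$.

On input $\rho^{\otimes N}$, the output is
$$
\sum_{\epsilon,\alpha,\beta=\pm1}w\,\Big(\mathcal R_\epsilon\big(e^{i\alpha\theta Y}\rho\, e^{-i\beta\theta Y}\big)\Big)^{\otimes N},\qquad w=\tfrac14e^{-i\epsilon(\alpha-\beta)\pi/4}.
$$
Each single-site factor equals $t(\rho+\theta\Delta+O(\theta^2))$, where the remainder is traceless and
$$
\Delta=i\alpha Y\rho-i\beta\rho Y-\epsilon X,\qquad t=1+O(\theta^2).
$$
In particular, $t^N=1+O(s^2)$.

We expand in the Hilbert norm $\|T\|_*=\|(\rho^{\otimes N})^{-1/2}T\|_2$, which dominates the trace norm on the support. On one site, $\rho$ is a unit vector orthogonal to all traceless operators. Thus the part of $(\rho+\theta\Delta)^{\otimes N}$ with $j$ factors $\Delta$ has norm at most $(s\|\Delta\|_*)^j/\sqrt{j!}$, and $\|[Q]\|_1$ is bounded in $N$.

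The terms with $j=0$ sum to $\rho^{\otimes N}$ by trace preservation. The terms with $j\ge3$ contribute $O(s^3)$, as does replacing $t^N$ by $1$ for $j=1,2$. The $O(\theta^2)$ remainders contribute $o(1)$.

The weight $w$ is $1/4$ for $\alpha=\beta$ and $-i\epsilon\alpha/4$ for $\alpha=-\beta$. Summing gives $\sum w\Delta=0$ and
$$
\sum w\,\Delta\otimes\Delta=(i[Y,\rho])^{\otimes2}+X^{\otimes2}-\{Y,\rho\}\otimes X-X\otimes\{Y,\rho\}. \tag{3}
$$
So the tensor in Eq. (3) is reachable.

With $Y=0$, we obtain $X^{\otimes2}$, and hence every positive semidefinite tensor. With $X=\{Y,\rho\}$, we obtain $(i[Y,\rho])^{\otimes2}-\{Y,\rho\}^{\otimes2}$. Work in an eigenbasis of $\rho$, with eigenvalues $\lambda_j>0$.

* A diagonal $Y$ gives $-4(\rho Y)^{\otimes2}$, where $\rho Y$ is an arbitrary diagonal element of $\mathcal T$.
* The choices $Y=|j\rangle\langle k|+|k\rangle\langle j|$ and $Y'=i|j\rangle\langle k|-i|k\rangle\langle j|$ give tensors whose sum is $-4\lambda_j\lambda_k(Y^{\otimes2}+Y'^{\otimes2})$.

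The cone therefore contains a negative definite tensor as well as all positive semidefinite ones. This proves the claim.

Now let $\Omega$ be a state on $A_1A_2$, and put $\rho=\Omega_1\otimes\Omega_2$. As in Ref. [6], regroup $\Omega\otimes\Omega$ into the two sites $A_1A_2'$ and $A_1'A_2$. The resulting state is $\Theta=\rho\otimes\rho+Q$, with $Q\in\mathcal T\otimes\mathcal T$ symmetric.

Randomly permuting $\rho^{\otimes(N-2)}\otimes\Theta$, in the spirit of Ref. [8], gives
$$
\rho^{\otimes N}+\frac{2}{N-1}[Q].
$$
With probability $q=2/[(N-1)s^2]$, apply the channel of Eq. (2) for $-Q$. The terms proportional to $[Q]$ cancel, and the action of this channel on the perturbation adds an error $O(q/N)$. This round has cost $q\cdot o(N)=o(1)$. Its output is within $(2\kappa s+o(1))/N$ of $\rho^{\otimes N}$.

Take $N=\lceil m\sqrt s\,\rceil$ and prepare $\rho^{\otimes(N-2)}$, at cost $O(m\sqrt s)$. Perform $m$ rounds, each consuming one copy of $\Theta$ and setting two output sites aside. The total error is at most $2\kappa\sqrt s+o(1)$. By (C1),
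$$
\limsup_{m\to\infty}\frac{M(\rho^{\otimes2m})-M(\Omega^{\otimes2m})}{m}
$$
is bounded above by a quantity that tends to zero with $s$. Hence it is nonpositive.

For subadditive $M$, the limit $M^\infty$ exists and is subadditive. Together with (L3), this gives our first result.

**Theorem 2.** *In any resource theory, let $M$ be flag additive and subadditive, and satisfy (C1) and (C2). Then every state $\Omega$ obeys*
$$
M^\infty(\Omega)\ge M^\infty(\Omega_1\otimes\Omega_2). \tag{4}
$$
*Consequently, flag additivity, full additivity, and strong superadditivity of $M^\infty$ are equivalent.*

Equation (4) extends Theorem 2.2 of Ref. [7] beyond bipartite entanglement. For relative entropies of resource, related robustness results appear in Ref. [15]. Combining Theorem 2 with (L2) and Lemma 1 gives the following.

**Corollary 3.** *A flag additive measure satisfying (C1), (C2), and $M(\rho\otimes\rho)=2M(\rho)$ for all $\rho$ is strongly superadditive. For entanglement, coherence, and qubit magic, (C2) may be omitted.*

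We will also need the value of $M^\infty$ on
$$
\omega=\tfrac12\rho_1\otimes|\varphi_1\rangle\langle\varphi_1|+\tfrac12\rho_2\otimes|\varphi_2\rangle\langle\varphi_2|.
$$
By Eq. (1), $M(\omega^{\otimes n})$ is the binomial average of $M(\rho_1^{\otimes k}\otimes\rho_2^{\otimes(n-k)})$. Adding or removing one copy changes $M$ by a bounded amount, and $\mathbb E|k-n/2|=O(\sqrt n)$. Therefore
$$
M^\infty(\omega)=\tfrac12M^\infty(\rho_1\otimes\rho_2). \tag{5}
$$

## IV. FLAG ADDITIVITY FOR THE REGULARIZED RELATIVE ENTROPY OF MAGIC

We now show that the three equivalent properties all fail for $R^\infty$. A bar denotes complex conjugation in the computational basis. Pairing an object with its conjugate is a familiar device from channel additivity problems [16]. Here the difficulty is to bound all tensor powers of the individual states.

**Theorem 4.** *For every prime $p$, there is a state $\rho$ of finitely many $p$-dimensional qudits such that*
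$$
R^\infty(\rho\otimes\bar\rho)<R^\infty(\rho)+R^\infty(\bar\rho). \tag{6}
$$
*Moreover, $\omega=\frac12\rho\otimes|0\rangle\langle0|+\frac12\bar\rho\otimes|1\rangle\langle1|$ satisfies*
$$
R^\infty(\omega)<R^\infty(\rho)=R^\infty(\bar\rho). \tag{7}
$$
*Thus $R^\infty$ is not fully additive, strongly superadditive, flag additive, or strongly monotone.*

We first choose a group. By Chebotarev's theorem, a positive proportion of primes $a$ satisfy $a\equiv1\pmod3$ with $p$ neither a square nor a cube modulo $a$. For these primes, the multiplicative order $D$ of $p$ modulo $a$ is divisible by $6$.

Erdős and Murty [17] proved that, for any function $\epsilon(a)\to0$, this order is at least $a^{1/2+\epsilon(a)}$ for all primes outside a set of relative density zero. So there are arbitrarily large primes $a$ with
$$
6\mid D,\qquad\sqrt a\,\ln a\le D<a. \tag{8}
$$
Throughout, $p$ is fixed and $a$ is a sufficiently large prime satisfying Eq. (8). Implied constants depend only on $p$.

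Consider $D/2$ qudits, of total dimension $d=p^{D/2}$. Identify their phase space with $V=\mathbb F_{p^D}$, equipped with the symplectic form
$$
\langle x,y\rangle=\operatorname{tr}_{\mathbb F_{p^D}/\mathbb F_p}(\beta xy^{d}).
$$
Here $\beta$ is a nonzero element of $\mathbb F_{p^{D/3}}$ with $\beta^d=-\beta$. It exists because $x\mapsto x^d$ has order two on that subfield. All dimensions and ranks below are over $\mathbb F_p$.

Let $Z$ be the group of $a$th roots of unity, acting by multiplication, and let $\tau(x)=x^{p^{D/3}}$. Since $a\mid d+1$, both preserve the form. They generate a nonabelian group
$$
G=Z\rtimes\langle\tau\rangle,\qquad\Gamma:=|G|=3a\le3D^2,
$$
with the following properties.

* **(G1)** $Z$ acts irreducibly on $V$, because it generates the field. For $z\in Z\setminus\{1\}$, the map $z-1$ is invertible.
* **(G2)** Every element outside $Z$ is conjugate to $\tau^{\pm1}$. Hence $g^3\in Z$ for all $g$, and $\operatorname{rank}(g-g')\ge2D/3$ for $g\ne g'$.
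* **(G3)** Every automorphism of $G$ sends $\tau$ to a conjugate of $\tau$. Indeed, $\operatorname{Aut}Z$ is abelian, so the image acts on $Z$ as $\tau$ does and lies in $Z\tau$.

We lift $G$ to a representation $g\mapsto U_g$ by Clifford unitaries. For odd $p$, use the Weil representation [18], which satisfies $|\operatorname{Tr}U_g|^2=|\ker(g-1)|\ne0$.

For $p=2$, the Clifford group modulo phases is an extension of $\mathrm{Sp}(V)$ by a $2$-group. It splits over the odd-order group $G$ by the Schur–Zassenhaus theorem. The resulting projective representation can be made linear, since the Sylow subgroups of $G$ are cyclic. Here too $\operatorname{Tr}U_\tau\ne0$, because $U_\tau^3=1$ and $3\nmid d$.

In either case, multiplying by a character of $G/Z$ lets us arrange that
$$
\operatorname{Tr}U_\tau\notin\mathbb R. \tag{9}
$$
This condition will distinguish the state from its conjugate. Define the projector and the state
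$$
\Pi=\frac1\Gamma\sum_{g\in G}U_g,\qquad\rho=\frac{\Pi}{\operatorname{Tr}\Pi}.
$$

A Clifford unitary $U$ with symplectic action $c$ satisfies
$$
|\operatorname{Tr}U|\le d\,p^{-\operatorname{rank}(c-1)/2}. \tag{10}
$$
To see this, compute the trace of $T\mapsto UTU^\dagger$ in the Pauli basis. If $c=1$, then $U$ is proportional to a Pauli operator and is either scalar or traceless. Equation (10) and (G2) give $\operatorname{Tr}\Pi/d\ge\Gamma^{-1}-p^{-D/3}>0$.

Let $|\Phi\rangle$ be the standard maximally entangled state, and let $|\Omega\rangle\propto(\Pi\otimes1)|\Phi\rangle$. The marginals of $\Omega$ are $\rho$ and $\bar\rho$. The uniform mixture of the stabilizer states $(U_g\otimes1)|\Phi\rangle$ has $|\Omega\rangle$ as an eigenvector, with eigenvalue $\operatorname{Tr}\Pi/d$. By Lemma 1 and Theorem 2,
$$
R^\infty(\rho\otimes\bar\rho)\le R(\Omega)\le\ln\frac d{\operatorname{Tr}\Pi}\le\ln\Gamma+O(\Gamma p^{-D/3}). \tag{11}
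$$

The opposite bound comes from the following estimate.

**Proposition 5.** *For all sufficiently large $n$, every pure stabilizer state $|\psi\rangle$ on $n$ copies of the system satisfies*
$$
\langle\psi|\Pi^{\otimes n}|\psi\rangle\le\Gamma^{-n/2}e^{-n/D^7}. \tag{12}
$$

The state $\rho^{\otimes n}$ passes the test $\Pi^{\otimes n}$ with certainty. Data processing and Eq. (12) therefore give
$$
R^\infty(\rho)\ge\tfrac12\ln\Gamma+D^{-7}.
$$
Conjugation permutes the stabilizer states, so $R^\infty(\bar\rho)=R^\infty(\rho)$. The error term in Eq. (11) is exponentially small in $D$. Hence Eq. (6) holds with a gap of at least $D^{-7}$, and Eq. (7) follows from Eq. (5). This proves Theorem 4, subject to Proposition 5.

Replacing $\rho$ by $\rho^{\otimes k}$ multiplies the gap by $k$, so the violation is unbounded. Also, stabilizer operations cannot convert $\bar\rho$ into $\rho$ at unit rate with vanishing error. Such a conversion, together with (C1), would give $R^\infty(\rho\otimes\bar\rho)\ge2R^\infty(\rho)$.

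## V. STABILIZER OVERLAPS OF TENSOR POWERS

We now prove Proposition 5, calling each copy of the system a site. A counting argument will show that a state violating Eq. (12) must be close to a product of maximally entangled pairs. We begin by showing that such pairs have too small an overlap.

### A. Two sites

A maximally entangled stabilizer state of two sites has the form $(1\otimes W)|\Phi\rangle$, with $W$ Clifford. Put $U'_h=W^\dagger U_hW$. Its overlap with $\Pi\otimes\Pi$ is
$$
F=\frac1d\operatorname{Tr}(\bar\Pi\,W^\dagger\Pi W)=\frac1{\Gamma^2}\sum_{g,h}\frac1d\operatorname{Tr}(\bar U_g^\dagger U'_h).
$$
By (G2), for each $g$ at most one $h$ makes the symplectic actions of $\bar U_g$ and $U'_h$ differ in rank less than $D/3$. Call these terms exceptional. By Eq. (10), the other terms together contribute at most $p^{-D/6}$ to $F$. An exceptional normalized trace has modulus at most $2^{-1/2}$, unless $U'_h\propto\bar U_g$.

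The elements $g$ for which $\bar U_g$ is proportional to some $U'_h$ form a subgroup. If it is proper, its index is at least $3$. The exceptional terms then contribute at most
$$
\Big(\frac13+\frac23\,2^{-1/2}\Big)\frac1\Gamma<\frac{0.81}\Gamma .
$$
Otherwise, $U'_{\alpha(g)}=\xi(g)\bar U_g$ for an automorphism $\alpha$ and a character $\xi$. If $\xi$ were trivial, (G3) would give $\operatorname{Tr}U_\tau=\overline{\operatorname{Tr}U_\tau}$, contradicting Eq. (9). So the exceptional terms sum to $\Gamma^{-2}\sum_g\xi(g)=0$. In both cases,
$$
F\le0.9/\Gamma. \tag{13}
$$

### B. A counting bound

Let $L\subset V^n$ be the Lagrangian subspace of $|\psi\rangle$. For a set $J$ of sites, $V^J$ denotes the vectors supported on $J$. For a linear map $T$ on $V^n$, define
$$
r(T)=\dim(L+TL)-\dim L .
$$
This is the rank of the form $\langle x,Ty\rangle$ on $L\times L$. Both $r(T\pm T')$ and $r(TT')$ are at most $r(T)+r(T')$. Also $r(T)\le\operatorname{rank}T$, and $r(T^{-1})=r(T)$ for invertible $T$.

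Stabilizer states with Lagrangians $L,L'$ have squared overlap at most $|L\cap L'|/|L|$. Hence
$$
\langle\psi|\Pi^{\otimes n}|\psi\rangle\le\Gamma^{-n}\sum_{g\in G^n}p^{-r(g)/2}. \tag{14}
$$

Order the sites, and let
$$
E_t=\{x_t:x\in L,\ x_{t'}=0\text{ for all }t'<t\}.
$$
Then $\sum_t\dim E_t=nD/2$. The corresponding space for the reversed order is orthogonal to $E_t$, and counting dimensions shows that it equals $E_t^\perp$.

Call a site *low* if $\dim E_t\le D/4$, *high* if $\dim E_t\ge3D/4$, and *middle* otherwise. Denote their numbers by $n_{\rm l},n_{\rm h},n_{\rm m}$. Reversing the order if necessary, assume $n_{\rm h}\le n_{\rm l}$. Let $I$ be the set of sites with $E_t=V$, and write $|I|=n/2-\delta$, where $\delta\ge0$. We bound $r(g)$ from below in three ways.

*First bound.* Put $\mu(g,E)=\dim(E+gE)-\dim E$. Take a basis of $L$ adapted to the last nonzero site for $x$, and one adapted to the first nonzero site for $y$. The matrix $\langle x,gy\rangle$ is block triangular. Its $t$th diagonal block pairs $E_t^\perp$ with $g_tE_t$, so
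$$
r(g)\ge\sum_t\mu(g_t,E_t). \tag{15}
$$

Define $w(E)=\sum_{g\in G}p^{-\mu(g,E)/6}$. By (G1), a proper nonzero subspace is preserved by at most three elements of $G$. Thus
$$
w(E)\le3+2^{-1/6}\Gamma\le0.9\,\Gamma\qquad(0\ne E\ne V). \tag{16}
$$

For middle sites we need more, and use a submodularity argument of the kind familiar from Cayley graphs [19]. Let $D/4<\dim E<3D/4$, and consider the function
$$
\Psi(E')=\sum_{z\in Z}\big[\dim E'+\dim E-2\dim(E'\cap zE)\big]
$$
on subspaces of $V$. It is submodular and $Z$-invariant. Its minimizers are closed under intersection, so the smallest one is $Z$-invariant and equals $0$ or $V$. Therefore
$$
2\sum_z\mu(z,E)=\Psi(E)\ge\min\{\Psi(0),\Psi(V)\}\ge aD/4,
$$
and some $z\in Z$ has $\mu(z,E)\ge D/8$.

For $\ell\ge1$, let $Z_\ell=\{z\in Z:\mu(z,E)\le\ell\}$. Since $\mu$ is subadditive, products of $j$ elements of $Z_\ell$ cannot cover $Z$ when $j\ell<D/8$. The Cauchy–Davenport theorem then gives $j(|Z_\ell|-1)<a$. Taking $j=\lfloor D/(16\ell)\rfloor$ yields $|Z_\ell|=O(a\ell/D)$, and this bound is trivial if $j=0$.

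Each of the three cosets of $Z$ contains at most $|Z_{2\ell}|$ elements with $\mu\le\ell$. Summing over $\ell$ and using Eq. (8), we get
$$
w(E)=O(a/D)\le0.9\sqrt\Gamma\qquad(D/4<\dim E<3D/4). \tag{17}
$$

*Second bound.* Suppose $g$ and $g'$ differ exactly on a set $J$ of low sites. Then
$$
\dim(L\cap V^J)\le\sum_{t\in J}\dim E_t\le|J|D/4 .
$$
The projection of $L$ to $V^J$ is the orthogonal complement of this intersection, so its dimension is at least $3|J|D/4$. By (G2), the kernel of $g-g'$ on $V^J$ has dimension at most $|J|D/3$. Hence
$$
r(g)+r(g')\ge r(g-g')\ge\Big(\frac34-\frac13-\frac14\Big)|J|D=\frac{|J|D}6 .
$$
Fix $g$ outside the low sites, and compare each completion with one that minimizes $r$. Summing over the low sites gives
$$
\sum_{g_{\rm low}}p^{-r(g)/6}\le(1+\Gamma p^{-D/72})^n. \tag{18}
$$

*Third bound.* For $h\in G^I$, let
$$
m(h)=\min\{r(g):g\in G^n,\ g_I=h\},\qquad m_*=\max_hm(h).
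$$
By definition, $r(g)\ge m(g_I)$. The function $m$ is subadditive and invariant under inversion. Thus $m(h)\le m(hh')+m(h')$, and averaging over $h'$ gives $\mathbb E\,m\ge m_*/2$.

Changing one coordinate changes $m$ by at most $D$. McDiarmid's inequality [20] states that
$$
\Pr(m\le\mathbb E\,m-\lambda)\le e^{-2\lambda^2/(|I|D^2)}.
$$
With $\lambda=m_*/4$ and $|I|\le n/2$, it gives
$$
\mathbb E_h\,p^{-m(h)/6}\le p^{-m_*/24}+e^{-m_*^2/(4nD^2)}. \tag{19}
$$

We now write $p^{-r/2}=(p^{-r/6})^3$ in Eq. (14) and use one bound on each factor. Equations (15)–(18) give
$$
\sum_gp^{-r(g)/2}\le\Gamma^{|I|}(0.9\Gamma)^{n_{\rm h}-|I|}(0.9\sqrt\Gamma)^{n_{\rm m}}(1+\Gamma p^{-D/72})^n\,\mathbb E_h\,p^{-m(h)/6}.
$$
Put $b=(n_{\rm l}-n_{\rm h})/2\ge0$. Then $n_{\rm h}+n_{\rm m}/2=n/2-b$ and $\delta=(n_{\rm h}-|I|)+n_{\rm m}/2+b$. Consequently,
$$
\langle\psi|\Pi^{\otimes n}|\psi\rangle\le\Gamma^{-n/2}(1+\Gamma p^{-D/72})^n\,0.9^{\delta}\,\mathbb E_h\,p^{-m(h)/6}. \tag{20}
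$$

Let $\nu=n/D^2$. If $D\delta\ge\nu$, then $0.9^\delta\le0.9^{n/D^3}$. If $m_*\ge\nu$, Eq. (19) bounds the expectation by $2e^{-n/(4D^6)}$. Since $\Gamma p^{-D/72}$ is exponentially small in $D$, either case proves Eq. (12) for large $n$. It remains to treat
$$
D\delta<\nu,\qquad m_*<\nu. \tag{21}
$$

### C. Reduction to pairs

Assume Eq. (21), and let $J$ now be the complement of $I$. The projection $L\to V^I$ is onto, and its kernel has dimension $D\delta<\nu$. Choose a linear map $C:V^I\to V^J$ whose graph lies in $L$.

For $g=(h,h')\in G^I\times G^J$, the vector $g(x,Cx)$ lies in $L$ for all $x$ in a subspace of codimension at most $r(g)$. Subtracting $(hx,Chx)$ leaves a vector in the kernel of the projection. Therefore
$$
\operatorname{rank}(h'C-Ch)\le r(g)+\nu. \tag{22}
$$

Given $P\subset I$, take $z\in Z\setminus\{1\}$, and let $h$ equal $z$ on $P$ and $1$ elsewhere. Extend $h$ to $g$ with $r(g)<\nu$. By (G2), $g^3=(h^3,h')$ with $h'\in Z^J$. Equation (22) gives $\operatorname{rank}(h'C-Ch^3)<4\nu$.

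Let $J_1=\{j:h'_j=1\}$ and $J_2=J\setminus J_1$. The $(J_1,P)$ block of $h'C-Ch^3$ is $C_{J_1,P}(1-z^3)$. Its $(J_2,I\setminus P)$ block is $(h'-1)C_{J_2,I\setminus P}$. By (G1),
$$
\operatorname{rank}C_{J_1,P}<4\nu,\qquad\operatorname{rank}C_{J_2,I\setminus P}<4\nu. \tag{23}
$$

We next deduce that, up to a correction of small rank, each output site of $C$ depends on one input site. A *row at $j$* is a functional $x\mapsto f((Cx)_j)$ with $f\in V^*$. A *column* is a vector of $V^I$ supported on one site. Choose rows $\phi_1,\dots,\phi_k$ and columns $u_1,\dots,u_k,v_1,\dots,v_k$, with $k$ maximal, such that

* no site carries both a $u$ and a $v$;
* the matrices $(\phi_l(u_{l'}))$ and $(\phi_l(v_{l'}))$ are both invertible.

Apply Eq. (23), with $P$ the set of sites carrying a $u$. The chosen rows at $J_1$ are independent on $V^P$, and those at $J_2$ are independent on $V^{I\setminus P}$. Hence $k<8\nu$.

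Let $I'\subset I$ be the sites carrying no chosen column, so $|I'|\ge|I|-2k$. For a row $\phi$, subtract the unique combination of the $\phi_l$ that makes it vanish on all the $u$'s. Denote the restriction of the result to $V^{I'}$ by $\phi^u$, and define $\phi^v$ likewise. Both depend linearly on $\phi$.

Take distinct $i,i'\in I'$. If $\phi^u$ were nonzero on site $i$ and $\phi^v$ were nonzero on site $i'$, we could enlarge both invertible matrices. By maximality, every row satisfies $\phi^u|_i=0$ or $\phi^v|_{i'}=0$. A vector space is never the union of two proper subspaces. So, for each $j$, one of these two conditions holds for all rows at $j$.

It follows that either $\phi^u=0$ for all rows at $j$, or all their $\phi^v$ are supported on a single site. On $V^{I'}$ we can therefore write
$$
C=C_0+C_1 .
$$
Here $(C_0x)_j$ depends on only one site $i(j)\in I'$, and $C_1$ vanishes on the common kernel of $\phi_1,\dots,\phi_k$.

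The graph of $C_0$ is a direct sum $L_0=\bigoplus_{i\in I'}L_i$. Each $L_i$ has dimension $D$ and is supported on the block $\{i\}\cup\{j:i(j)=i\}$. These blocks are disjoint, and $L\cap L_0$ has codimension at most $k$ in $L_0$. The symplectic form thus has rank at most $2k$ on $L_0$, so at most $k$ of the $L_i$ fail to be isotropic.

There remain at least $n/2-\delta-3k$ isotropic blocks, each containing at least two sites. As there are only $n$ sites, the number $n_2$ of isotropic blocks with exactly two sites satisfies
$$
n_2\ge3(n/2-\delta-3k)-n\ge n/2-75\nu .
$$
On each such block, $L_i$ is the graph of an antisymplectic map. It is therefore the Lagrangian of a maximally entangled stabilizer state.

Let $L_*$ be the direct sum of these $n_2$ Lagrangians. Since $L\cap L_*$ has codimension at most $k$ in $L_*$, measuring the Pauli operators of $L_*$ on $|\psi\rangle$ has at most $p^k$ possible outcomes. By the Cauchy–Schwarz inequality, $|\psi\rangle\langle\psi|$ is at most $p^k$ times the averaged postmeasurement state. Each outcome leaves the $n_2$ pairs in a product of maximally entangled stabilizer states.

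Using Eq. (13) on these pairs and $\Pi\le1$ on the other sites, we obtain
$$
\langle\psi|\Pi^{\otimes n}|\psi\rangle\le p^{8\nu}\Big(\frac{0.9}\Gamma\Big)^{n/2-75\nu}\le\Gamma^{-n/2}\,0.9^{n/2}\,e^{O(n\ln D/D^2)}.
$$
For large $D$, this is smaller than the right side of Eq. (12). The proofs of Proposition 5 and Theorem 4 are complete.

## VI. CONCLUSIONS

For subadditive, flag additive measures obeying (C1) and (C2), we have shown that correlations never lower the regularized measure. This adds strong superadditivity to the equivalence of Liu, Yu, and Tong. In several standard theories, (C2) follows from the other assumptions. We have also shown that the regularized relative entropy of magic has none of the three equivalent properties, in any prime dimension.

Our counterexample uses many qudits, and the violation we prove is a small fraction of the magic of the states involved. The smallest counterexample and the largest relative violation remain to be determined.
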